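\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Algebraic $K$-theory over the infinite dihedral group]
{Algebraic $K$-theory over the infinite dihedral group: a localization approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathAlphabet{\matheurm}{U}{eur}{m}{n}
\newcommand{\ff}{\matheurm{f}}
\newcommand{\famg}{\matheurm{g}}
\newcommand{\fbc}{\matheurm{fbc}}
\newcommand{\vc}{\matheurm{vcyc}}
\newcommand{\Or}{\matheurm{Or}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\id}{id}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calm}{\mathcal{M}}
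\newcommand{\caln}{\mathcal{N}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\g}{\Gamma}
\newcommand{\gen}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\begin{document}

\begin{abstract}
Davis, Quinn and Reich proved that the algebraic $K$-theory of a group over the infinite dihedral group is assembled from the subgroups with cyclic image. We give a short proof, valid in all degrees and with coefficients in any additive category. It replaces controlled topology by a localization sequence built from the cells of the real line, whose other two terms are induced from such subgroups.
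\end{abstract}

\maketitle

\section{Introduction}

Fix a group $G$ and a ring $R$. The construction of Davis and L\"uck \cite{DL} assigns to each orbit $G/H$ a spectrum $\bfK_R(G/H)$ with homotopy groups $K_*(RH)$, and to each $G$-CW-complex $X$ the homology groups
\[
H_n^G(X;\bfK_R)=\pi_n\bigl(\map_G(-,X)_+\wedge_{\Or G}\bfK_R\bigr),
\]
where $\Or G$ is the category of orbits. Let $\ff$ be a \emph{family} of subgroups, that is, a nonempty collection stable under conjugation and under passage to subgroups. We write $E_{\ff}G$ for a $G$-CW-complex whose $H$-fixed set is contractible when $H\in\ff$ and empty otherwise. Collapsing it to a point gives the \emph{assembly map}
\[
H_n^G(E_{\ff}G;\bfK_R)\to K_n(RG).
\]
Farrell and Jones \cite{FJ93} conjectured that this map is bijective for the family $\vc$ of virtually cyclic subgroups. Inside $\vc$ lies the family $\fbc$ of subgroups having a cyclic quotient with finite kernel.

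Let $D_\infty$ be the group of maps $x\mapsto\pm x+k$ of the real line, with $k\in\IZ$, and let $C_\infty$ be its subgroup of translations. The finite-by-cyclic subgroups of $D_\infty$ are just the cyclic ones. Given $p\colon\g\to D_\infty$, we therefore denote by $p^*\fbc$ the family of subgroups of $\g$ with cyclic image. Our purpose is a new proof of the following result.

\begin{theorem}[Davis--Quinn--Reich {\cite[Theorem~1.1]{DQR}}]\label{thm-main}
If $p\colon\g\to D_\infty$ is an epimorphism of groups and $R$ is any ring, then the assembly map
\[
H_n^{\g}(E_{p^*\fbc}\g;\bfK_R)\to K_n(R\g)
\]
is bijective for all $n\in\IZ$.
\end{theorem}

The proof in \cite{DQR} constructs equivariant covers of $D_\infty\times[-\infty,\infty]$ and then applies \cite[Theorem~1.1]{BLR}, the controlled topology theorem behind the Farrell--Jones conjecture for hyperbolic groups. Davis, Khan and Ranicki \cite{DKR} found an algebraic approach. It passes through Waldhausen's decomposition theorems \cite{Wal} and a comparison of Nil groups, and gives Corollary~\ref{cor-reduce} below for $n<1$, with surjectivity for $n=1$. We use neither control nor Nil groups. The only substantial input is the general localization theorem of algebraic $K$-theory.

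Here is the argument in outline. Subdivide the line at the integers, place modules on its cells, and allow morphisms only from a cell to its faces. Forgetting the cells is a Verdier quotient functor, whose kernel is generated by the chain complexes of half-open unit intervals. This gives a cofiber sequence
\[
\bfK(\text{half-open intervals})\to\bfK(\text{vertices})\vee\bfK(\text{edges})\to\bfK_R .
\]
The middle term is induced from the stabilizers of a vertex and of an edge. There are no nonzero homotopy classes, in either direction, between an interval $(j,j+1]$ and an interval $[k,k+1)$. Since reflections exchange the two kinds, the first term is induced from $p^{-1}(C_\infty)$. Assembly is thus an equivalence for two of the three terms, and hence for the third.

The best known application is deduced as in \cite{DQR}. The transitivity principle \cite[Theorem~65]{LR} states that, for families $\ff\subset\famg$, the map $E_{\ff}G\to E_{\famg}G$ induces an isomorphism on $H^G_*(-;\bfK_R)$ provided that each $V\in\famg$ has bijective assembly maps for the family of its subgroups lying in $\ff$. A virtually cyclic group which is not finite-by-cyclic has an epimorphism $p$ to $D_\infty$ with finite kernel \cite[Lemma~2.5]{FJ95}, and then $p^*\fbc=\fbc$. So Theorem~\ref{thm-main} yields the following.

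\begin{corollary}\label{cor-reduce}
The map $H_n^G(E_{\fbc}G;\bfK_R)\to H_n^G(E_{\vc}G;\bfK_R)$ is bijective for all groups $G$, rings $R$ and integers $n$.
\end{corollary}

Theorem~\ref{thm-main} is also applied in \cite{DQR} to compare Waldhausen's Nil groups with those of Farrell and Bass. We do not revisit that application.

\begin{remark}
The ingredients have a history. Modules over the cells of a complex, and the functor forgetting the cells, are due to Ranicki and Weiss \cite{RW}. For recent work on the kernel of such functors see \cite{Harr,DM}. Lemma~\ref{lem-quotient} is a form of Waldhausen's algebraic transversality \cite{Wal}, and Land and Tamme \cite{LT} have reproved his theorems using Verdier quotients. Localization sequences also underlie the split injectivity theorem of Bunke and D\"unzinger \cite{BD} for groups acting on trees.

Our model is Quillen's proof of the fundamental theorem by means of the projective line \cite{Gr}. With $C_\infty$ in place of $\g$, the category of cells gives the Kronecker algebra, as in Beilinson's description of $\mathbb{P}^1$ \cite{Bei}, and the two kinds of interval correspond to the points $0$ and $\infty$. They play the role of the two half-planes $V_\pm$ in the covers of \cite{DQR}. The contribution of this note is to carry out the construction equivariantly and to observe that its kernel is induced, so that the $K$-theory of the kernel never has to be identified.
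\end{remark}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

From now on $p\colon\g\to D_\infty$ is an epimorphism and $\ff=p^*\fbc$. We work with coefficients in the sense of Bartels and Reich \cite{BR}, writing all actions on the left. The definitions are recalled below.

\begin{theorem}\label{thm-coeff}
Let $\cala$ be a small additive category on which $\g$ acts. Then
\[
H_n^{\g}(E_{\ff}\g;\bfK_{\cala})\to K_n(\cala*_{\g}\pt)
\]
is bijective for all $n\in\IZ$.
\end{theorem}

Finitely generated free $R$-modules with the trivial action give Theorem~\ref{thm-main}, see \cite[Example~2.4]{BR}. The case $p=\id$ is \cite[Theorem~2.1]{DQR}.

We first state what we need from $K$-theory. By a \emph{complex} over a small preadditive category $\calb$ we mean a bounded chain complex of formal finite direct sums of objects. For complexes $Y$ and $X$, let $[Y,X]=H_*\Hom(Y,X)$ be the graded group of homotopy classes. For a set $\calm$ of complexes, let $\gen{\calm}$ be the strictly full triangulated subcategory which it generates in the homotopy category. We regard the objects of $\calb$ as complexes in degree $0$, so that $\gen{\calb}$ is the whole homotopy category. By the five lemma, an exact functor is fully faithful if it is bijective on the graded morphism groups between generators. It is then an equivalence if its image generates the target.

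If $\gen{\caln}\subset\gen{\calm}$, the complexes in these two categories form a Frobenius pair under the degreewise split exact sequences. Let $\bfK(\calm/\caln)$ be its nonconnective $K$-theory spectrum \cite{Sch}, abbreviated to $\bfK(\calm)$ when $\caln$ is empty. It is functorial for additive functors respecting the two subcategories. The spectrum $\bfK(\calb)$ is the usual nonconnective $K$-theory of the additive completion of $\calb$; in particular it commutes with filtered unions. The localization theorem of Waldhausen and Thomason, in Schlichting's form \cite[Theorem~9]{Sch}, gives the following two facts.
\begin{enumerate}
\item[(K1)] An additive functor which induces an equivalence $\gen{\calm}/\gen{\caln}\to\gen{\calm'}/\gen{\caln'}$ of Verdier quotients induces a weak equivalence $\bfK(\calm/\caln)\to\bfK(\calm'/\caln')$.
\item[(K2)] The sequence $\bfK(\caln)\to\bfK(\calm)\to\bfK(\calm/\caln)$ is a natural homotopy cofiber sequence. More precisely, these spectra form a homotopy cocartesian square with the contractible spectrum $\bfK(\caln/\caln)$.
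\end{enumerate}
Additivity is a consequence. If $[Y,X]=0$ for all $Y\in\calm_1$ and $X\in\calm_2$, then $\gen{\calm_2}\to\gen{\calm_1\cup\calm_2}/\gen{\calm_1}$ is fully faithful, and so an equivalence. The sequence in (K2) therefore splits, and the inclusions induce
\begin{equation}\label{eq-add}
\bfK(\calm_1)\vee\bfK(\calm_2)\xrightarrow{\ \simeq\ }\bfK(\calm_1\cup\calm_2).
\end{equation}

Now let $\g$ act on $\calb$ and let $S$ be a $\g$-set. The category $\calb*_{\g}S$ has as objects the pairs $(B,s)$ with $B\in\calb$ and $s\in S$. A morphism $(B,t)\to(A,s)$ is a finite sum $\sum\phi_g\,g$ over elements $g$ with $gt=s$, where $\phi_g\colon gB\to A$. Composition is given by $(\phi\,g)(\psi\,h)=(\phi\circ g\psi)\,gh$. A complex $X$ over $\calb$ and a point $s\in S$ give a complex $(X,s)$ over $\calb*_{\g}S$, and the definition shows that
\begin{equation}\label{eq-hom}
[(Y,t),(X,s)]=\bigoplus_{g\,:\,gt=s}[gY,X]
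\qquad\text{and}\qquad (X,s)\cong(gX,gs).
\end{equation}
For a $\g$-invariant set $\calm$ of complexes, put $\calm*_{\g}S=\{(X,s)\mid X\in\calm,\ s\in S\}$ and
\[
\bfK_{\calm}(S)=\bfK(\calm*_{\g}S).
\]
This is a functor of $S$. For $\calm=\calb=\cala$, its restriction to orbits is the $\Or\g$-spectrum in Theorem~\ref{thm-coeff}.

Let $T=\coprod_{H\in\ff}\g/H$. The realization of the simplicial $\g$-set $[m]\mapsto T^{m+1}$ is a model for $E_{\ff}\g$, since its $H$-fixed set is obtained in the same way from $T^H$. We say that a functor $\bfE$ from $\g$-sets to spectra \emph{satisfies assembly} if
\begin{equation}\label{eq-assembly}
\hocolim_{[m]\in\Delta^{\mathrm{op}}}\bfE(T^{m+1})\to\bfE(\pt)
\end{equation}
is a weak equivalence. This property is preserved by natural weak equivalences, wedges and homotopy cofibers.

For $\bfE=\bfK_{\cala}$, the map \eqref{eq-assembly} is the assembly map of Theorem~\ref{thm-coeff}. Indeed, the functor $\map_{\g}(-,X)_+\wedge_{\Or\g}\bfK_{\cala}$ of $X$ commutes with realization. Its value on a $\g$-set $S$ is the wedge of the $\bfK_{\cala}(O)$ over the orbits $O\subset S$. The natural map from this wedge to $\bfK_{\cala}(S)$ is a weak equivalence, by \eqref{eq-add} and passage to filtered unions.

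The following lemma is a version of the familiar fact that induced coefficients satisfy assembly.

\begin{lemma}\label{lem-induced}
Let $\calm$ be a $\g$-invariant set of complexes over $\calb$, and let $H\in\ff$. Suppose there is a $\g$-map $\ell\colon\calm\to\g/H$ such that $[Y,X]=0$ whenever $\ell(Y)\neq\ell(X)$. Then $\bfK_{\calm}$ satisfies assembly.
\end{lemma}

\begin{proof}
Let $\calm_0$ be the preimage of the coset $H$. The inclusion $\calb*_HS\subset\calb*_{\g}S$ induces a functor
\[
\gen{\calm_0*_HS}\to\gen{\calm*_{\g}S}.
\]
It is fully faithful by the first formula in \eqref{eq-hom}, because $[gY,X]=0$ for $X,Y\in\calm_0$ and $g\notin H$. By the second formula, every generator of the target is isomorphic to one in the image. So the functor is an equivalence. By (K1), $\bfK_{\calm}(S)$ is naturally weakly equivalent to $\bfK(\calm_0*_HS)$, which is a functor of the underlying $H$-set of $S$.

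Inserting an $H$-fixed point of $T$ as first coordinate defines an extra degeneracy for the augmented simplicial $H$-set $T^{\bullet+1}\to\pt$. Every functor on $H$-sets preserves this extra degeneracy, so \eqref{eq-assembly} is a weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-coeff}]
Let $\g$ act on $\IR$ through $p$. A \emph{cell} is a vertex $k\in\IZ$ or a closed edge $[k,k+1]$. Define a preadditive category $\call$ with one object $A_\sigma$ for each object $A$ of $\cala$ and each cell $\sigma$, and with
\[
\call(B_\sigma,A_\tau)=
\begin{cases}
\cala(B,A)&\text{if }\sigma\supset\tau,\\
0&\text{otherwise.}
\end{cases}
\]
Composition is that of $\cala$. The group acts by $g(A_\sigma)=(gA)_{g\sigma}$, and the functor
\[
q\colon\call\to\cala,\qquad A_\sigma\mapsto A,
\]
is equivariant. A \emph{flag} $(e,v)$ is an edge together with one of its endpoints. Let $\caln$ be the $\g$-invariant set of all complexes
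\[
N(A,e,v)=\bigl(A_e\xrightarrow{\ \id_A\ }A_v\bigr),
\]
placed in degrees $1$ and $0$, where $A\in\cala$ and $(e,v)$ is a flag. These are the half-open intervals of the introduction, and $q$ sends them to contractible complexes. We will establish three statements.
\begin{enumerate}
\item[(A)] $\bfK_{\call}$ satisfies assembly.
\item[(B)] $\bfK_{\caln}$ satisfies assembly.
\item[(C)] For every $\g$-set $S$, the functor $q$ induces an equivalence
\[
\gen{\call*_{\g}S}/\gen{\caln*_{\g}S}\to\gen{\cala*_{\g}S}.
\]
\end{enumerate}
By (C), (K1) and (K2), the functor $\bfK_{\cala}$ is the homotopy cofiber of $\bfK_{\caln}\to\bfK_{\call}$. So (A) and (B) then imply the theorem.

To prove (A), divide the objects of $\call$ into the set $\calv$ of those on vertices and the set $\cale$ of those on edges. There are no nonzero morphisms from $\calv$ to $\cale$, so \eqref{eq-hom} and \eqref{eq-add} give $\bfK_{\calv}\vee\bfK_{\cale}\simeq\bfK_{\call}$. The group $\g$ is transitive on vertices and on edges, and the stabilizers have image of order two in $D_\infty$. No vertex contains another vertex, and no edge contains another edge. Hence Lemma~\ref{lem-induced} applies to both $\calv$ and $\cale$, with $\ell(A_\sigma)=\sigma$.

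To prove (B), give a flag $(e,v)$ the sign $+$ if $v$ is the right endpoint of $e$, and the sign $-$ otherwise. Translations preserve signs and reflections reverse them. Thus the sign defines a $\g$-map
\[
\ell\colon\caln\to\{+,-\}\cong\g/p^{-1}(C_\infty).
\]
By Lemma~\ref{lem-induced}, it is enough to show that $\Hom(N(B,e,v),N(A,e',v'))$ is acyclic when the two flags have opposite signs. Since $\call(B_v,A_{e'})=0$, this complex is
\[
\call(B_e,A_{e'})\oplus\call(B_v,A_{v'})\to\call(B_e,A_{v'}),\qquad(a,b)\mapsto a-b.
\]
If $v'\notin e$, all three groups vanish. If $v'\in e$, there are two possibilities.
\begin{itemize}
\item If $v'=v$, then $e'\neq e$ because the signs differ. The first summand vanishes and the second maps isomorphically.
\item If $v'$ is the other endpoint of $e$, then $(e,v')$ and $(e',v')$ have the same sign, so $e'=e$. The second summand vanishes and the first maps isomorphically.
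\end{itemize}
This proves (B). Statement (C) is Lemma~\ref{lem-quotient} below.
\end{proof}

\section{The coefficient category as a Verdier quotient}\label{sec-quotient}

We keep the notation $\call$, $\caln$ and $q$. The remaining step expresses the contractibility of the line.

\begin{lemma}\label{lem-quotient}
Let $S$ be a $\g$-set and put $\calq=\gen{\call*_{\g}S}/\gen{\caln*_{\g}S}$. The functor $\bar q\colon\calq\to\gen{\cala*_{\g}S}$ induced by $q$ is an equivalence.
\end{lemma}

\begin{proof}
For every flag $(e,v)$, the map $(A_e,s)\to(A_v,s)$ given by $\id_A$ becomes invertible in $\calq$. Since the line is connected, $\calq$ is generated by the objects $X=(A_0,s)$ on the vertex $0$. Their images generate $\gen{\cala*_{\g}S}$. It therefore suffices to fix such an $X$ and prove that $\bar q$ is bijective on the graded group of morphisms from $Y$ to $X$, for every complex $Y$ over $\call*_{\g}S$.

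For $n\geq0$, consider the cellular chain complex of $[-n,n]$ with coefficients in $A$, each summand being placed on its own cell:
\[
C_n=\Bigl(\bigoplus_{-n\leq k<n}A_{[k,k+1]}\xrightarrow{\ \partial\ }\bigoplus_{-n\leq k\leq n}A_k\Bigr).
\]
Put $X_n=(C_n,s)$, so that $X_0=X$. The inclusion $C_n\subset C_{n+1}$ is degreewise split, and its quotient is isomorphic to
\[
N(A,[n,n+1],n+1)\oplus N(A,[-n-1,-n],-n-1).
\]
Hence the inclusions $i_n\colon X\to X_n$ are invertible in $\calq$, and the maps $q(i_n)$ are homotopy equivalences. We claim that, for every $Y$, the map
\begin{equation}\label{eq-colim}
q\colon\colim_n\,[Y,X_n]\to\colim_n\,[qY,qX_n]\cong[qY,qX]
\end{equation}
is bijective.

Both sides take exact triangles in $Y$ to long exact sequences, so we may assume that $Y=(B_\sigma,t)$. For $g\in\g$, the complex $\Hom(g(B_\sigma),C_n)$ is the cellular chain complex of $g\sigma\cap[-n,n]$ with coefficients in the abelian group $\cala(gB,A)$. The functor $q$ includes it into $\Hom(gB,qC_n)$, which is the cellular chain complex of all of $[-n,n]$ with the same coefficients. By \eqref{eq-hom}, the map \eqref{eq-colim} is therefore the direct sum, over all $g$ with $gt=s$, of the maps
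\[
H_*\bigl(g\sigma;\cala(gB,A)\bigr)\to H_*\bigl(\IR;\cala(gB,A)\bigr)
\]
induced by inclusion. These are bijective because a closed cell and the line are both contractible. The claim follows.

By the surjectivity of \eqref{eq-colim}, any element of $[qY,qX]$ has the form $q(i_n)^{-1}q(f)$ with $f\in[Y,X_n]$. It is thus the image of the morphism $i_n^{-1}f$ of $\calq$. For injectivity, write a morphism from $Y$ to $X$ in $\calq$ as a fraction $fu^{-1}$, where $f\in[Y',X]$ and $u\colon Y'\to Y$ is invertible in $\calq$. If $\bar q(fu^{-1})=0$, then $q(f)=0$. The injectivity of \eqref{eq-colim} for $Y'$ gives $i_nf=0$ for some $n$. Since $i_n$ is invertible in $\calq$, we conclude that $fu^{-1}=0$.
\end{proof}

\end{document}
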